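# Optimal recognition of intermittent phases in single particle trajectories by a self-splicing method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a model-free method that splits a single noisy trajectory into two alternating phases, and we prove that its recognition score is asymptotically the best possible. The method learns both phases from the trajectory and splices them to predict what a change point looks like. When the mean phase duration $T$ is large, the mean fraction of misclassified steps is $(K+o(1))/T$. No method has a smaller constant $K$, even if it is given the exact model. The phases may have long memory or heavy tails, and the only input is the level of the measurement noise. In contrast, we show that for two alternating Brownian motions the error of the local convex hull method stays bounded away from zero. The results cover changes in diffusivity, drift, Hurst exponent, harmonic trapping and distribution of increments.

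## I. Introduction

Single particle tracking follows the transport in living cells one molecule or vesicle at a time [1,2]. The recorded motion is often intermittent [3]: a cargo binds to a motor and lets go, or a receptor enters and leaves a trap. Rates and diffusivities can be measured once the trajectory has been cut into its phases. This usually has to be done without knowing which stochastic model describes either phase.

For this purpose, Lanoiselée and Grebenkov introduced the local convex hull (LCH) method [4], which remains in use in experiments [5]. The diameter or the volume of the hull of $2\tau+1$ consecutive points is averaged over neighboring hulls and compared with a threshold. They measured its quality by the recognition score $R$, the mean fraction of correctly classified points. In their simulations, $R$ reached about $90\%$ at a mean phase duration $T=100$. They compared it with a hypothetical law $1-\tau/(2T)$ and left open the best choice of the discriminator and of the window size. Later methods, many based on machine learning, have also been assessed mainly by simulation [6,7].

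The available mathematical guarantees are of two kinds. The first kind gives orders of magnitude for general data. A single change of distribution can be located to within a number of steps that is bounded in probability [8], even under long memory [9]. Changes between stationary ergodic processes can be located consistently [10], and joint characteristic functions detect multiple changes in short-range dependence [11].

The second kind compares a method with the best rule that knows the model. Ritov constructed a nonparametric estimator of a single change point that is efficient for weak changes [12]. Chan obtained explicit limits on the localization of rare jumps of a Gaussian mean [13]. Gassiat, Kaddouri and Naulet approached the Bayes risk of a nonparametric hidden Markov model with fixed switching rates [14]. For slow switching between two Gaussian means, Kaddouri and Ndaoud recently determined this risk up to constant factors and gave adaptive procedures [15]. All four works assume that the observations are independent given the phases. This fails for a tracked particle: measurement errors alone make successive increments dependent, and fractional Brownian motion (fBm) adds long memory.

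In this paper, we obtain the exact optimum for dependent, noisy phases of unknown law. We construct a single method, the same for all models, whose score is

$$R=1-\frac{K+o(1)}{T},\tag{1}$$

and we show that no method improves the constant $K$. To leading order, knowing the model therefore brings no advantage. The results are asymptotic and entirely analytical; we report no simulations.

## II. Self-splicing method

We observe positions $x_n=X_n+\xi_n\in\mathbb R^d$, $n=0,\dots,N$. The errors $\xi_n$ are centered Gaussian vectors with covariance $\sigma^2 I$, $\sigma\ge0$, independent of each other and of the true trajectory $X$. Each step $z_n=x_n-x_{n-1}$ has a hidden label $s_n\in\{1,2\}$, and $\nu$ is a change point if $s_\nu\ne s_{\nu+1}$. Given the labels, the pieces of $X$ between change points are independent and joined end to end. Each piece is a stretch of a process with stationary increments, whose law depends only on the phase. The two laws are different and unknown.

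We call a *test function* any function of finitely many consecutive steps that has values in $[-1,1]$ and Lipschitz constant at most $1$. We fix a list $f_1,f_2,\dots$ of test functions, where $f_j$ takes $j$ steps as arguments and may ignore some of them. The list must contain the real and imaginary parts of $e^{iu\cdot z}/(1+|u|)$ for all rational vectors $u$ of every length. Other discriminators, such as a truncated and rescaled hull diameter, can be added. We also set

$$h=\big\lceil e^{\sqrt{\ln N}}\big\rceil,\qquad m=\lceil\ln\ln N\rceil .\tag{2}$$

The method has three stages.

**Choosing the discriminator.** Cut the trajectory into blocks of $h$ steps. Let $F_j(B)$ be the average of $f_j$ over the windows contained in block $B$. Select the index $j\le m$ that maximizes the weighted range $[\max_BF_j(B)-\min_BF_j(B)]/j$. Similar families of functions are used in Refs. [9–11].

If the largest weighted range is below $1/\ln h$, report a single phase. Otherwise, call the two blocks where $F_j$ is largest and smallest the *reference blocks*, and let $\theta$ be the midpoint of these two values. Label each block according to whether $F_j(B)>\theta$. Steps left over at the end take the label of the last block.

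**Locating the changes.** Let $b$ be a boundary between blocks with different labels. Following the cumulative sum principle [16], put

$$\tilde\nu=\mathop{\rm argmax}_{|k-b|\le h}\ \pm\sum_{t=b-h+1}^{k}\big[f_j(z_t,\dots,z_{t+j-1})-\theta\big],\tag{3}$$

with the plus sign if the left block is above the threshold. Boundaries within $3h$ of an end of the trajectory are left in place.

**Splicing.** Consider $3m$ steps, numbered from $1-m$ to $2m$. Let $\Phi_p(u)$ be their joint characteristic function in the pure phase $p$, noise included. If phase $p$ gives way to phase $q$ after step $k$, their characteristic function is

$$\Psi_k(u)=\Phi_p(u_{\le k})\,\Phi_q(u_{>k})\,e^{\sigma^2u_k\cdot u_{k+1}},\tag{4}$$

where $u_{\le k}$ and $u_{>k}$ are obtained by setting the other components of $u$ to zero. Indeed, the two pieces share only the error $\xi_k$. It contributes $e^{-\sigma^2|u_k-u_{k+1}|^2/2}$ to $\Psi_k$, and $e^{-\sigma^2(|u_k|^2+|u_{k+1}|^2)/2}$ to $\Phi_p\Phi_q$. The pure phases and $\sigma$ thus determine the law of the trajectory around a change.

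To use Eq. (4) without inverting a Fourier transform, we round the data at random. Each coordinate $x$ of each step is independently replaced by one of the $m^2$ points $y\in m^{-1}\mathbb Z\cap[-m/2,m/2)$, with probability

$$\psi_y(x)=\frac1{m^2}\sum_{|l|<m^2}\Big(1-\frac{|l|}{m^2}\Big)e^{2\pi il(x-y)/m}=\frac{\sin^2[\pi m(x-y)]}{m^4\sin^2[\pi(x-y)/m]} .\tag{5}$$

These Fejér weights are nonnegative and sum to one over $y$. The $3m$ rounded steps form a *word* $\mathbf y$. Expanding the product of the weights gives its probability as a finite sum,

$$J_k(\mathbf y)=\sum_uc_{\mathbf y}(u)\Psi_k(u),\qquad\sum_u|c_{\mathbf y}(u)|=1,\tag{6}$$

where each coordinate of $u$ has the form $2\pi l/m$ with $|l|<m^2$. Replacing $\Phi_p$ and $\Phi_q$ by the averages of $e^{iu\cdot z}$ over the two reference blocks gives an estimate $\hat J_k(\mathbf y)$.

Now put $w=\lfloor m^{3/4}/3\rfloor$. Draw $U$ uniformly from $\{w+1,\dots,m-w\}$ and $\alpha$ uniformly from $[\frac12,\frac12+m^{-2}]$, independently of everything else. For each $\tilde\nu$, move the origin of time to $\tilde\nu-U$, read the word $\mathbf y$, and set

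$$\hat k=\min\Big\{n\le m:\ \sum_{k=1}^n\hat J_k(\mathbf y)\ge\alpha\sum_{k=1}^m\hat J_k(\mathbf y)\Big\},\qquad\hat\nu=\tilde\nu-U+\hat k,\tag{7}$$

where $n\ge1$, and $\hat k=m$ if the set is empty. This estimates the posterior median, the classical Bayes rule for absolute error [17]. Finally, from left to right, move each boundary $b$ to $\hat\nu$ by relabeling the steps between them. The *two-stage method* moves it to $\tilde\nu$ instead, and does not use $\sigma$.

## III. Analytical validation

Let $\mathcal E$ be the number of mislabeled steps, for the better of the two ways of naming the phases, and let $R=1-\mathbb E\{\mathcal E\}/N$. The two phases and $\sigma$ are fixed. The constants $c,C>0$ may depend on them and change from line to line. We use two conditions.

**(C1) Time averages converge.** There are $C,\gamma>0$ such that, in each pure phase $p$, for every $n$ and every test function $f$ of $\ell$ steps, with mean $\langle f\rangle_p$,

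$$\mathbb P\Big\{\Big|\frac1n\sum_{t=1}^nf(z_t,\dots,z_{t+\ell-1})-\langle f\rangle_p\Big|>\ell n^{-\gamma}\Big\}\le Ce^{-n^\gamma}.\tag{8}$$

One can take $\gamma\le1/2$, and only $\ell\le2n^\gamma$ needs checking.

**(C2) No position is rigidly fixed by the others.** Either $\sigma=0$, or in each phase, displacing one true position by a vector $v$ changes the law of the true increments by $o(1)$ in total variation as $v\to0$.

To define $K$, let $\mathbb E_k$ refer to an infinite sequence of observed steps with a single change, from $p$ to $q$, after step $k$. Put

$$\kappa_L^{pq}=\min_{\hat k(\cdot)}\frac1L\sum_{k=1}^L\mathbb E_k|\hat k(z)-k|,\qquad K^{pq}=\lim_{L\to\infty}\kappa_L^{pq},\qquad K=\frac{K^{12}+K^{21}}2 .\tag{9}$$

Thus $K$ is the smallest mean localization error for an observer who knows both laws and has unlimited data on both sides of the change.

As the discrete version of the exponential durations in Ref. [4], we let the labels form a stationary Markov chain with mean durations $T_1$ and $T_2$. We write $T=(T_1+T_2)/2$ and consider the limit

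$$N\to\infty,\qquad\min(T_1,T_2)/h^2\to\infty,\qquad T\le N .\tag{10}$$

This includes durations that grow as an arbitrarily small power of $N$, as well as a fixed ratio $N/T$.

**Theorem.** *Under (C1), the limits in Eq. (9) exist and are finite. In the limit (10):*

1. *The two-stage method satisfies $1-R=O(1/T)$.*
2. *The self-splicing method satisfies $\limsup T(1-R)\le K$.*
3. *If (C2) also holds, every method satisfies $\liminf T(1-R)\ge K$, even if it knows both laws, $\sigma$, $T_1$ and $T_2$.*

Parts 2 and 3 give Eq. (1). Part 3 applies in particular to the exact Bayesian classifier and to any network trained on the true model. The proof is in Appendices A–C. We now go through the models of Ref. [4].

### A. Two Brownian motions

Suppose first that the true increments are independent, with a density $\varphi_p$ in phase $p$. The sum in Eq. (8) splits into $\ell+1$ sums of independent terms, so Hoeffding's inequality [18] gives (C1) with $\gamma=1/4$. Condition (C2) holds because translations are continuous in $L^1$. Equation (1) therefore holds for two planar Brownian motions with diffusivities $D_1\ne D_2$, at every noise level.

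The LCH method behaves differently on this model. Let $T_1=T_2=T\ge2$ be an integer and $N\ge10T$. We prove in Appendix D that

$$1-R_{\rm LCH}\ge c(D_1,D_2,\sigma)>0\qquad\text{for every }1\le\tau\le T/2 .\tag{11}$$

This holds for both the diameter and the area, and for any threshold, even one chosen with knowledge of the true labels. The reason is that the hull of a Brownian path keeps fluctuating on its own scale however large the window is. The ratio of the LCH error to ours thus grows at least in proportion to $T$.

One can also bound $K$ explicitly. Let $a_n=\int\min(\varphi_1^{\otimes n},\varphi_2^{\otimes n})$ and $\rho=\int\sqrt{\varphi_1\varphi_2}$. Without noise,

$$\frac{a_1}2\le K\le\sum_{n\ge1}a_n\le\frac\rho{1-\rho}.\tag{12}$$

For the lower bound, group the positions in pairs $k,k+1$. Their laws differ in one true increment, so the two error probabilities sum to at least $a_1$. This remains true with noise, so the order $1/T$ cannot be improved.

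For the upper bound, use maximum likelihood. On each side of the change the log-likelihood ratio is a random walk, here without ties. The error is at most the sum of the times at which these two walks are maximal. By the Sparre Andersen theorem [19], each such time has the law of the number of positive partial sums. The two means add up to $\sum a_n$, and $a_n\le\rho^n$.

Here $\rho=2\sqrt{D_1D_2}/(D_1+D_2)$. For the values $D_1=1/2$, $D_2=2$ of Ref. [4], we get $K\le4$. This is below the coefficient $\tau/2=5$ of the hypothetical law, which the LCH simulations did not reach.

### B. Drift and exponential flights

The same verification gives Eq. (1) for Brownian motion with and without drift, and for Brownian motion alternating with exponential flights. No moments were used, so Lévy flights are covered too.

Condition (C1) also holds whenever the $\beta$-mixing coefficients of the increments decay exponentially. In that case, split the sum in Eq. (8) into $\lceil\sqrt n\rceil$ interlaced subsequences. Each is within $Ce^{-c\sqrt n}$ of an independent sequence in total variation, and Hoeffding's inequality gives $\gamma=1/8$.

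### C. Two fractional Brownian motions

Let the increments be Gaussian, with covariances $O(t^{-\beta})$ at lag $t$ for some $0<\beta<1$. The covariance matrix of the steps in Eq. (8) has norm $O(n^{1-\beta})$, and the time average has Lipschitz constant at most $\sqrt{\ell/n}$. Gaussian concentration [18] bounds the probability by $2\exp(-cn^{\beta-2\gamma})$, which gives (C1) with $\gamma=\beta/4$. This covers fBm with any Hurst exponent $0<H<1$.

The spectral density of fBm increments is proportional to $(1-\cos\omega)\sum_l|\omega+2\pi l|^{-2H-1}$, so it is at least $c(1-\cos\omega)$. The true positions therefore contain an independent white Gaussian component. This component absorbs a small displacement of one position, which gives (C2). Hence Eq. (1) holds for any two distinct Hurst exponents, even when single steps have the same distribution in both phases.

### D. Brownian motion and Ornstein-Uhlenbeck process

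An equilibrium Ornstein-Uhlenbeck process has exponentially decaying covariances, and the spectral density of its positions is bounded below. Both arguments of Sec. III C apply, and Eq. (1) holds.

If the particle starts at the center of the trap, the piece is not stationary. It differs from a stationary piece by a Gaussian vector times a decaying exponential, so Eq. (8) still holds for every stretch of it. This suffices for the proof of part 1. We do not claim the optimal constant for this variant.

### E. Surface-mediated diffusion

In the sixth model of Ref. [4], the bulk phase ends at a first-passage time and lasts about 16 steps on average. Its duration is neither long nor independent of the motion, and the theorem does not apply.

## IV. Discussion

### A. Parameters of the method

The proofs use only that $h$ grows faster than every power of $\ln N$, that $m\to\infty$, and that $m^2=o(\ln h)$. Every such choice compatible with Eq. (10) gives the same $K$. The compromise between reactivity and robustness described in Ref. [4] thus disappears at leading order: blocks serve to detect a change, and their length does not limit how precisely it is located.

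The noise level is used only for splicing, and the data cannot always replace it. Consider two centered Gaussian models in one dimension, with no correlations beyond lag one:

- In the first, $\sigma=0$. The true increments have variance $1$, and lag-one covariance $0$ in phase 1 and $-1/8$ in phase 2.
- In the second, $\sigma^2=1/8$. The true increments have variance $3/4$, and lag-one covariance $1/8$ in phase 1 and $0$ in phase 2.

The observed pure phases are the same in both models, while the covariance across the change is $0$ in the first and $-1/8$ in the second. A change from 1 to 2 after step $\nu$ in the first model therefore has exactly the law of a change after step $\nu+1$ in the second. An ambiguity of one step per change affects the score at order $1/T$.

We have no rate for the $o(1)$ term in Eq. (1), and $m$ grows very slowly. The theorem therefore gives no guarantee for the trajectories with $N=1000$ simulated in Ref. [4].

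### B. Phase durations

The threshold $\theta$ is a midpoint of extreme values, so it is insensitive to the time spent in each phase. In particular, the ratio $T_1/T_2$ may diverge.

The Markov assumption is not needed for the error bound either. Call a label sequence *regular* if no $h$ consecutive positions contain more than $\ln N$ change points. Call a change point *isolated* if no other change point and no end of the trajectory lies within $8h$ of it. Appendix B shows that, for large $N$ and every regular sequence $s$,

$$\mathbb E\{\mathcal E\mid s\}\le(K^{12}+\varepsilon_N)M_{12}+(K^{21}+\varepsilon_N)M_{21}+7hM'+1/N .\tag{13}$$

Here $M_{pq}$ counts the isolated changes from $p$ to $q$, $M'$ counts all other changes, and $\varepsilon_N\to0$ does not depend on $s$.

## V. Conclusion

We constructed a model-free method that recognizes two alternating phases as well as an observer who knows the model, to leading order in the inverse phase duration. It rests on the fact that the pure phases and the noise level determine the law of the trajectory around a change. The result allows long memory, heavy tails, measurement noise and very unequal durations. For two Brownian motions, it replaces the nonvanishing error of the LCH method by the smallest possible one, $K/T$. The performance on short trajectories remains to be studied.

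## Appendix A: Some properties of change point estimators

We consider a change from $p$ to $q$ after step $\nu$ and omit the superscript $pq$.

**Lemma 1.** *Let $g_t\in[-1,1]$ be computed from steps $t,\dots,t+j-1$, and let $\mu_p,\mu_q\in[-1,1]$ with $\Delta=\mu_p-\mu_q>0$. Suppose that the mean of $n$ consecutive $g_t$ within one phase deviates from the corresponding $\mu$ by $\Delta/8$ or more with probability at most $Ce^{-n^\gamma}$. Let $\tilde\nu$ maximize $\sum_{t\le k}(g_t-\theta)$ over a range of $k$. Suppose that, on an event $G$, this range contains $\nu$, the sums involve no other change, and $|\theta-(\mu_p+\mu_q)/2|\le\Delta/4$. Then $\mathbb E\{(\tilde\nu-\nu)^2;G\}$ is bounded in terms of $j,\Delta,C,\gamma$ only.*

*Proof.* If $\tilde\nu=\nu+n$, the mean of $g_{\nu+1},\dots,g_{\nu+n}$ is at least $\theta\ge\mu_q+\Delta/4$.

If $\tilde\nu=\nu-n$, the mean of $g_{\nu-n+1},\dots,g_\nu$ is at most $\theta\le\mu_p-\Delta/4$. Remove the $j-1$ terms that straddle the change. For $n\ge n_0(j,\Delta)$, the mean of the others is at most $\mu_p-\Delta/8$.

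These deviation events involve neither $\theta$ nor the range, so both may be random. Summing their probabilities with weights $n^2$ proves the claim. ∎

The next lemma shows that a random shift of the window creates an almost uniform prior on the change point.

**Lemma 2.** *Let $V=\tilde\nu-\nu$ satisfy $\mathbb E\{V^2;G\}\le C$. Let $w=\lfloor L^{3/4}/3\rfloor$, and let $U$ be uniform on $\{w+1,\dots,L-w\}$, independent of the data, $V$ and $G$. Move the origin to $\tilde\nu-U$, so that the change is at $k=U-V$. Let $\hat k\in\{1,\dots,L\}$. Suppose that $|\hat k-k|\le\Lambda(\text{shifted data},k)$ on $G$ whenever $1\le k\le L$, for a fixed function $\Lambda\ge0$. Then, for large $L$,*

$$\mathbb E\{|\hat k-k|;G\}\le\frac1{L-2w}\sum_{k=1}^L\mathbb E_k\Lambda(\cdot,k)+O(L^{-1/2}).\tag{A1}$$

*Proof.* If $|V|\le w$, then $1\le k\le L$. Given the data, $V$ and $G$, each value of $k$ has probability at most $1/(L-2w)$. For a fixed value, the shifted data have the law that defines $\mathbb E_k$. This gives the first term.

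If $|V|>w$, the error is at most $L+|V|$. This case contributes at most $C(L/w^2+1/w)$. ∎

Let $\kappa_m'$ be defined like $\kappa_m$ in Eq. (9), but for rules that see only the word $\mathbf y$.

**Lemma 3.** *Under (C1), $\kappa_m$ and $\kappa'_m$ converge to the same finite limit.*

*Proof.* By Eq. (5), $\psi_y(x)\le(2mr)^{-2}$, where $r$ is the distance from $x$ to $y$ modulo $m$. Hence $r\to0$ in probability as $m\to\infty$, uniformly in $x$. In particular, each rounded step converges in probability to the unrounded one.

We first construct a preliminary estimate from the word. The Gaussian characteristic function does not vanish, so the observed laws of the two phases differ. Some function $\cos(u\cdot z+\chi)$ of $j$ steps therefore has means $\mu_p>\mu_q$. Replace $u$ by the nearest vector $u_m$ with coordinates in $2\pi\mathbb Z/m$, and let $g_t$ be the resulting function of the rounded steps.

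By periodicity, $\mathbb E\{g_t\mid z\}=\cos(u_m\cdot z+\chi)+o(1)$ uniformly in $z$. Time averages of this cosine obey (C1) after rescaling, and its means tend to $\mu_p$ and $\mu_q$. Given $z$, the $g_t$ split into $j$ sequences of independent variables, to which Hoeffding's inequality applies. The hypothesis of Lemma 1 thus holds uniformly for large $m$. We obtain an estimate $\tilde\nu(\mathbf y)$ whose mean square error is bounded, uniformly in $m$ and in the change point in $\{1,\dots,m\}$. In particular, $\kappa'_m$ is bounded.

Now fix $L$ and $\varepsilon>0$. Approximating the optimal rule in probability gives a rule with risk at most $\kappa_L+\varepsilon$ that depends on finitely many steps and is almost surely continuous under each of the $L$ laws. On rounded steps its risk is at most $\kappa_L+\varepsilon+o(1)$. Apply it around $\tilde\nu(\mathbf y)$ as in Lemma 2. For large $m$ this uses only the word. Letting $\varepsilon\to0$, we get

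$$\limsup_{m\to\infty}\kappa'_m\le\frac L{L-2w}\,\kappa_L+O(L^{-1/2}).$$

Since also $\kappa_m\le\kappa'_m$, we have $\limsup\kappa_m\le\limsup\kappa'_m\le\liminf\kappa_L$. ∎

## Appendix B: Recognition score of the method

We condition on a regular label sequence and take $N$ large.

**Block averages.** Put $\delta=h^{-\gamma/2}$, and let $\lambda_B$ be the fraction of phase 1 in block $B$. Let $G$ be the event that

$$\big|\text{average of }f\text{ over }B-\lambda_B\langle f\rangle_1-(1-\lambda_B)\langle f\rangle_2\big|\le\delta\tag{B1}$$

for all blocks and all test functions in use. These are $f_1,\dots,f_m$ and the real and imaginary parts of $e^{iu\cdot z}/(1+|u|)$ for $u$ as in Eq. (6). Their number is $e^{O(m\ln m)}\le N$, and each has $\ell\le3m$.

A block consists of at most $1+\ln N$ pure stretches. By (C1), a stretch with at least $\sqrt h$ windows contributes an error of at most $3mh^{1-\gamma}$ to the sum, except with probability $C\exp(-h^{\gamma/2})$. A shorter stretch contributes at most $2\sqrt h$, and the ends of each stretch contribute $O(m)$. The error of the average is then $O(mh^{-\gamma}\ln N)\le\delta$. A union bound gives $\mathbb P(G^c)\le N^{-2}$, so $G^c$ contributes at most $1/N$ to $\mathbb E\{\mathcal E\mid s\}$. We work on $G$ from now on.

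**Labels of the blocks.** Let $\Delta_j=|\langle f_j\rangle_1-\langle f_j\rangle_2|$ and $\Delta_*=\max_j\Delta_j/j>0$. Suppose that each phase fills at least one block. By Eq. (B1), the range of $F_j$ is within $2\delta$ of $\Delta_j$. The method therefore reports two phases, and the selected index satisfies $\Delta_j/j\ge\Delta_*/2$. It follows that:

- $j\le4/\Delta_*$ and $\Delta_j\ge\Delta_*/2$.
- $\theta$ is within $\delta$ of the midpoint of the two means, so all pure blocks are labeled correctly.
- Each reference block contains a fraction at most $2\delta/\Delta_j=O(\delta)$ of the wrong phase.

If only one phase fills a block, all pure blocks lie within $2\delta$ of the same extreme of $F_j$. Either a single phase is reported, or the range is at least $1/\ln h>4\delta$. In both cases all pure blocks receive the same label. There is thus always a naming under which every pure block is correct.

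Consequently, each detected boundary lies within $h$ of a true change point. It is moved by at most $h+m\le2h$, so all errors lie within $3h$ of change points. Near an isolated change point $\nu$, at most one block is impure. Exactly one boundary is detected there, with the correct direction. Therefore

$$\mathcal E\le\sum_{\nu\ \rm isolated}|\hat\nu-\nu|+7hM',\tag{B2}$$

and the same holds for the two-stage method with $\tilde\nu$. Applying Lemma 1 to the finitely many possible indices $j$ gives, for each isolated $\nu$,

$$\mathbb E\{(\tilde\nu-\nu)^2;G\}\le C .\tag{B3}$$

**Splicing.** Suppose that there is an isolated change point. The reference blocks then estimate $\Phi_p(u)$ and $\Phi_q(u)$ to within $C(1+|u|)\delta$. The last factor in Eq. (4) is at most $e^{4\pi^2d\sigma^2m^2}$. By Eq. (6),

$$|\hat J_k(\mathbf y)-J_k(\mathbf y)|\le\eta:=e^{Cm^2}\delta\tag{B4}$$

for all $k$ and all $m^{6dm}$ words.

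The estimate $\hat J$ may be correlated with the data near $\nu$. The random level $\alpha$, a device borrowed from reproducible learning [20], removes this difficulty. Let $P(\mathbf y)=m^{-1}\sum_kJ_k(\mathbf y)$. Let $F(n|\mathbf y)$ be the exact posterior distribution function of $k$ under the uniform prior, and $k_\alpha(\mathbf y)$ its $\alpha$-quantile. By Eq. (B4), $\hat k=k_\alpha$ unless

$$|F(n|\mathbf y)-\alpha|\le\eta/P(\mathbf y)\quad\text{for some }n\le m .\tag{B5}$$

This condition does not involve $\hat J$. For a given word, its probability over $\alpha$ is at most $2m^3\eta/P(\mathbf y)$.

We can thus apply Lemma 2 with $L=m$, counting $\alpha$ as part of the data, and with

$$\Lambda=|k_\alpha(\mathbf y)-k|+m\,\mathbf 1\{\text{(B5) holds}\}.$$

Moving an estimate from $n$ to $n+1$ changes its posterior mean error by $2F(n|\mathbf y)-1$. Between the median and $k_\alpha$ this is at most $2m^{-2}$, so the risk of $k_\alpha$ is at most $\kappa'_m+2/m$. Hence

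$$\frac1m\sum_{k=1}^m\mathbb E_k\Lambda\le\kappa'_m+\frac2m+2m^{6dm+4}\eta=K^{pq}+o(1),$$

by Lemma 3 and $m^2=o(\ln h)$. Equations (A1) and (B3) give $\mathbb E\{|\hat\nu-\nu|;G\}\le K^{pq}+o(1)$. With Eq. (B2), this proves Eq. (13). For the two-stage method, Eq. (B3) gives the same bound with a constant in place of $K^{pq}+\varepsilon_N$.

**Average over the labels.** Let $T_0=\min(T_1,T_2)$. The label sequence is irregular with probability at most $N(h/T_0)^{\ln N}\le N^{-2}$. The mean number of changes in each direction is $(N-1)/(2T)$. A given change has another one within $8h$ with probability at most $16h/T_0$. Including the changes near the two ends,

$$h\,\mathbb E\{M'\}\le C\,\frac NT\Big(\frac{h^2}{T_0}+\frac{h^2}N\Big)=o(N/T).$$

Averaging Eq. (13) and its two-stage version proves parts 1 and 2. ∎

## Appendix C: Limit on the score of any method

We reveal to the observer everything about the labels except the position of one change within a short cell, as Chan does for independent Gaussian data [13]. An extra difficulty here is that neighboring pieces carry information on the measurement errors at the far ends of a piece. We first show that this information is forgotten. The combination of martingale convergence and deconvolution comes from filtering theory [21].

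**Lemma 4.** *Assume $\sigma>0$ and (C2), and fix $L$. In a pure phase, let $Z_n=(z_1,\dots,z_n)$ and $A=(X_{n+t}-x_n)_{1\le t\le L}$. Let $\pi$ be the conditional law of $(\xi_0,A)$ given $Z_n$, and $\pi^\circ$ the product of its two marginals. Then $\mathbb E\|\pi-\pi^\circ\|_{\rm TV}\to0$ as $n\to\infty$.*

*Proof.* Let $Y_n=\mathbb E\{e^{iv\cdot\xi_0}|Z_n\}$. The vector $A'=(x_{n+t}-x_n)_{1\le t\le L}$ is a function of $Z_{n+L}$, and it equals $A$ plus independent Gaussian noise. The Fourier transform of $\pi-\pi^\circ$ at $(v,u)$ is therefore

$$e^{\sigma^2|u|^2/2}\,\mathbb E\{(Y_{n+L}-Y_n)e^{iu\cdot A'}\mid Z_n\}.$$

It tends to zero in mean, because $Y_n$ is a bounded martingale.

Convolve $\pi$ and $\pi^\circ$ with a Gaussian of fixed width $\varepsilon$. By Fourier inversion and dominated convergence, the supremum distance between the resulting densities tends to zero in mean. The laws of $\xi_0$ and of $A$ do not depend on $n$, so the mean mass outside a large ball is uniformly small. Hence the mean total variation distance between the smoothed laws tends to zero.

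It remains to remove the smoothing. Displacing $X_{n+1},\dots,X_{n+L}$ translates $A$ and leaves $(\xi_0,Z_n)$ unchanged. Displacing $X_0$ and $\xi_0$ by opposite vectors translates $\xi_0$ and leaves $(A,Z_n)$ unchanged. By (C2), a small translation therefore changes $\pi$ little in mean total variation, uniformly in $n$. The same holds for its marginals, and thus for $\pi^\circ$. The effect of smoothing vanishes as $\varepsilon\to0$, uniformly in $n$. ∎

Fix $L$ and $n_0$, and divide the possible change points into cells of $L$ consecutive positions. Call a cell *good* if it contains exactly one change point, and $n_0$ cells on each side exist and contain none. The mean number of good cells for each direction of change is $(1+o(1))N/(2T)$.

For any method, choose the naming that agrees best with the true labels outside the interiors of the good cells. For regular labels, these cells cover $o(N)\le N/3$ steps, so the other naming makes at least $N/3$ errors. Hence $\mathcal E$ is at least the number of errors inside good cells under the chosen naming. Irregular labels change the expectation by at most $1/N$.

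Take a good cell, with positions numbered $1,\dots,L$ and a change from $p$ to $q$ at $k$. Reveal that it is good, and reveal all labels except $s_2,\dots,s_L$. The naming is then known. The prior of $k$ is proportional to $(1-1/T_p)^{k-1}(1-1/T_q)^{L-k}$, which tends to the uniform law. Reveal also the errors $\xi^-$ and $\xi^+$ at the far ends of the two pieces that meet at $k$. The steps outside these pieces then carry no further information.

Extend the true processes $X^-$ and $X^+$ of the two pieces across the cell. For $1\le t\le L$, put $A_t^-=X^-_t-x_0$ and $A^+_t=X^+_t-x_{L+1}$. Then

$$x_t-x_0=\begin{cases}A^-_t+\xi_t,&1\le t\le k,\\ A^-_k+A^+_t-A^+_k+\xi_t,&k<t\le L,\\ A^-_k-A^+_k,&t=L+1 .\end{cases}$$

Let $Z^-$ be the steps of the first piece up to step $0$, and $Z^+$ those of the second piece from step $L+2$ on. The four objects $(Z^-,\xi^-,A^-)$, $(Z^+,\xi^+,A^+)$, $(\xi_1,\dots,\xi_L)$ and $k$ are independent.

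By Lemma 4 and its time reversal, we may redraw $\xi^\pm$ from their conditional laws given $Z^\pm$. The cost in total variation vanishes as $n_0\to\infty$. For $\sigma=0$ there is nothing to redraw. After this replacement, everything the observer sees can be generated, without knowing $k$, from the single-change sequence in Eq. (9).

The posterior probability that step $t$ is in phase $q$ is nondecreasing in $t$. The best labeling of the cell therefore switches once, at a posterior median, and its number of errors is the absolute localization error. The mean number of errors in the cell is thus at least $\kappa^{pq}_L$, up to terms that vanish as $N\to\infty$ and then $n_0\to\infty$. Summing over good cells gives

$$\liminf T(1-R)\ge(\kappa_L^{12}+\kappa_L^{21})/2 .$$

Letting $L\to\infty$ proves part 3. ∎

## Appendix D: Error of the local convex hull method

The discriminator $S(n)$ of Ref. [4] is the mean diameter or area of the hulls of $x_{k-\tau},\dots,x_{k+\tau}$ over $|k-n|\le\tau$. Suppose that the $4\tau$ steps involved lie in one Brownian phase with diffusivity $D$.

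By Doob's inequality, $\mathbb E\max_{|t|\le2\tau}|x_{n+t}-X_n|^2\le C\tau$. There is thus a constant $a$, independent of $\tau$ and of the phase, such that all these points lie within $a\sqrt\tau$ of $X_n$ with probability at least $1/2$. For $r\ge0$, put $v_t=r\sqrt\tau\,(\cos\frac{2\pi t}{3\tau},\sin\frac{2\pi t}{3\tau})$ and

$$E_r=\big\{|x_{n+t}-X_n-v_t+v_0|\le a\sqrt\tau\ \text{ for all }|t|\le2\tau\big\}.$$

This event is obtained from the symmetric event $E_0$ by translating each true increment by at most $2\pi r/(3\sqrt\tau)$. The Gaussian change of measure and Jensen's inequality give

$$\mathbb P(E_r)\ge\tfrac12\exp\big[-4\pi^2r^2/(9D)\big],$$

uniformly in $\tau$.

On $E_r$, each hull lies in a disk of radius $(r+a)\sqrt\tau$. It also contains three points within $a\sqrt\tau$ of the vertices of an equilateral triangle of circumradius $r\sqrt\tau$. For $r>2a$, it therefore contains a disk of radius $(r/2-a)\sqrt\tau$. For $r=0,\,6a,\,18a$, the inner and outer radii, in units of $a\sqrt\tau$, span the disjoint ranges $[0,1]$, $[2,7]$ and $[8,19]$.

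Consider the windows centered at $n$, $n+3T$ and $n+6T$. Each has at most $2T$ steps, and the gaps have at least $T$ steps. With probability bounded below by an absolute constant, they lie entirely in phases 1, 2 and 1, respectively. Given this, the three windows are independent, so $E_0$, $E_{6a}$ and $E_{18a}$ occur in them with probability at least $c>0$. Then

$$S(n)<S(n+3T)<S(n+6T),$$

and any threshold, with either naming, mislabels one of the three points. There are at least $N/5$ such triples, and each point belongs to at most three. This proves Eq. (11). ∎
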